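\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\I{\mathcal I}
\def\Q{\mathcal Q}
\def\R{\mathcal R}
\def\H{\mathrm H}
\def\M{\mathbf M}
\def\T{\mathbf T}
\def\bS{\mathbf S}
\def\bv{\mathbf v}
\def\ot{\otimes}
\def\lra{\longrightarrow}
\def\f{\varphi}
\def\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Strata of semistable sheaves on plane curves]
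{On the irreducible components of the cohomological strata of semistable
sheaves supported on plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dr\'ezet and Maican decomposed the moduli spaces of semistable sheaves on plane
quartics into strata defined by three cohomological conditions. For every
multiplicity and Euler characteristic we find the irreducible components of these
strata, together with their codimensions and general sheaves, and we decide which
components are generically reduced. We do the same for all Brill--Noether loci.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mathrm M_{\P^2}(d,\chi)$ be the moduli space of semistable sheaves $\F$ on the
complex projective plane with Hilbert polynomial $dt+\chi$, $d\ge1$. By Le Potier
\cite{LP} it is irreducible of dimension $d^2+1$. Dr\'ezet and Maican \cite{DM} cut
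$\mathrm M_{\P^2}(4,\chi)$ into strata by fixing the numbers
\[
a=h^0(\F(-1)),\qquad b=h^1(\F),\qquad c=h^0(\F\ot\Omega^1(1)).
\]
They listed the nonempty strata, with their codimensions and the resolutions of their
sheaves. Each is a quotient of an open set of matrices, hence irreducible. Maican
\cite{M5,M6} obtained analogous tables for $d=5,6$.

In arbitrary multiplicity, Choi and Chung \cite{CC} proved the Clifford bound
conjectured in \cite{DM}. Larson and Vemulapalli \cite{LV} found the Hilbert functions
of the line bundles on a general plane curve, and the dimension of the locus with
each Hilbert function. They also showed by an example that a Brill--Noether locus may
have components of different dimensions. Their formula does not decide in general
which of their loci are components.

In this paper we determine, for all $d$ and $\chi$, the irreducible components of the
strata $X(a,b,c)$ and of the Brill--Noether loci $W_k=\{h^0(\F)=k\}$. Cohomology is not
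constant on S-equivalence classes, so we work in the stack $\M(d,\chi)$ of semistable
sheaves, which is smooth of dimension $d^2$. The general sheaf of each component will
be stable, so the results hold equally on the stable part of
$\mathrm M_{\P^2}(d,\chi)$. The loci carry their natural scheme structure: a family
belongs to them when the relevant first direct images are locally free of the
prescribed ranks.

\subsection{Admissible types}

For torsion-free sheaves, \emph{semistable} will mean slope-semistable. A class
$v\in K(\P^2)$ of positive rank is called semistable if it is the class of such a
sheaf; these classes are known from \cite{DLP}. The slope $\mu$ and the discriminant
$\Delta$ are normalized so that
\[
\chi(v)=\rk(v)\,\big(P(\mu)-\Delta\big),\qquad P(x)=(x+1)(x+2)/2 .
\]
For semistable classes with $\mu(v)+\mu(w)>-3$, let $h^1(v,w)=h^1(V\ot W)$, where $V,W$
are general semistable sheaves of classes $v,w$. This number is computed explicitly in
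\ref{compute}.

A \emph{type} is a sequence $\bv=(v_1,\dots,v_m)$ of semistable classes, of ranks $r_i$
and slopes $\mu_1>\dots>\mu_m$. Put $z_i=\Delta(v_i)$ if $r_i=1$, so that $v_i$ is the
class of a twisted ideal of $z_i$ points. Put $z_i=0$ if $r_i\ge2$, and $z_{m+1}=0$.
Writing ${}^\vee$ for the derived dual, let
\[
\alpha_i=v_i-z_{i+1}[\O_p],\qquad
\beta_i=\begin{cases}[\O(-\mu_i)]-z_{i+1}[\O_p]&\text{if }r_i=1,\\
v_i^\vee&\text{if }r_i\ge2.\end{cases}
\]

\begin{definition}
The type $\bv$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $r_i=1$ whenever $z_{i+1}>0$, for $1\le i<m$;
\item[(A2)] $h^1(\alpha_i,\beta_j(-3))=0$ for all $i<j$.
\end{itemize}
An admissible type is called
\begin{itemize}
\item \emph{split} if $z_2=\dots=z_m=0$;
\item \emph{regular} if $\mu_m\ge0$ and $\chi(v_i(-1))\ge0$ for all $i$;
\item \emph{nonspecial} if $\mu_m\ge-2$ and $\chi(v_i)\ge0$ for all $i$.
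\end{itemize}
\end{definition}

A sheaf \emph{of type $\bv$} is a torsion-free sheaf whose Harder--Narasimhan factors
have classes $v_1,\dots,v_m$. We also set
\[
\eps(\bv)=\sum_{i<j}\chi(v_i,v_j),\qquad
h_\bv(t)=\sum_{i\,:\,\mu_i+t\ge0}\max\{0,\chi(v_i(t))\}.
\]

\subsection{The cohomological strata}

To the integers $d,\chi,a,b,c$ we attach the classes
\begin{align*}
u&=(\chi+b)[\O]-c[\O(-1)]+a[\O(-2)],\\
u'&=(a+d-\chi)[\O]-(c+d-2\chi)[\O(-1)]+b[\O(-2)].
\end{align*}
Both have rank $r=\chi+a+b-c$.

\begin{theorem}\label{main1}
Suppose $r>0$. The irreducible components of $X(a,b,c)\subset\M(d,\chi)$ are in
bijection with the pairs $(\bv,\bv')$ of regular admissible types such that
$\sum v_i=u$ and $\sum v'_i=u'$. For the component of $(\bv,\bv')$:
\begin{itemize}
\item[(i)] the codimension is $\chi(u\ot u'(-1))-\eps(\bv)-\eps(\bv')$;
\item[(ii)] the general sheaf is a line bundle on a smooth curve, and is the cone of a
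general morphism $\E'^\vee(-2)\to\E$, with $\E,\E'$ general of types $\bv,\bv'$;
\item[(iii)] it is generically reduced if and only if $\bv$ and $\bv'$ are split.
\end{itemize}
If $r\le0$, then $X(a,b,c)$ is empty unless $u=0$ or $u'=0$. In these cases it is the
open substack given by $h^0(\F)=0$, respectively by $h^1(\F(-1))=0$.
\end{theorem}

It follows that the nonempty strata are irreducible for $d\le7$ (see \ref{small}).
The table shows all components of a reducible stratum for $d=8$, and of a stratum for
$d=9$ whose last component is generically nonreduced. The middle column presents the
general sheaf as a cokernel, and the right column is the codimension.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|c|}
\hline
\multicolumn{3}{|l|}{$X(7,0,18)\subset\M(8,13)$,\quad $\bv'=(2\O)$}\\ \hline
$\bv=(\O(3),\O(1))$ & $2\O(-2)\to\O(1)\oplus\O(3)$ & 14\\
$\bv=(\I_Z(4),\O)$, $|Z|=3$ & $2\O(-2)\oplus2\O(1)\to\O\oplus3\O(2)$ & 14\\ \hline
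\multicolumn{3}{|l|}{$X(10,0,25)\subset\M(9,17)$,\quad $\bv'=(2\O)$}\\ \hline
$\bv=(\I_Z(5),\O)$, $|Z|=5$ & $2\O(-2)\oplus2\O(1)\to\O\oplus2\O(2)\oplus\O(3)$ & 19\\
$\bv=(\I_p(4),\O(1))$ & $2\O(-2)\oplus\O(2)\to\O(1)\oplus2\O(3)$ & 20\\
$\bv=(\O(4),\I_p(1))$ & $2\O(-2)\oplus\O(-1)\to2\O\oplus\O(4)$ & 20\\ \hline
\end{tabular}
\end{center}

Twisting changes the decomposition, so we do not normalize $\chi$. Reducible strata
also occur in the range $0<\chi\le d$ used in \cite{DM}. For example
$X(7,3,18)\subset\M(10,10)$ has two components, given by the first two types in the
table and $\bv'=(\O(2),\O)$.

\subsection{The Brill--Noether loci}

Let $X_h\subset\M(d,\chi)$ be the locus of sheaves with Hilbert function
$h(t)=h^0(\F(t))$, and put $n_j=h(j)-2h(j-1)+h(j-2)$.

\begin{theorem}\label{main2}
Let $k>\max\{0,\chi\}$. The irreducible components of $W_k\subset\M(d,\chi)$ are in
bijection with the pairs $(\bv,\bv')$ of nonspecial admissible types such that
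\[
h_\bv(0)=k,\qquad h_\bv(t)-h_{\bv'}(-t)=dt+\chi\quad\text{for }-2\le t\le2 .
\]
The component of $(\bv,\bv')$ is the closure of $X_h$, where $h(t)=h_\bv(t)$ for
$t\le2$ and $h(t)=dt+\chi+h_{\bv'}(-t)$ for $t\ge-2$. It has codimension
$\sum_{j\ge i+2}n_in_j$. It is generically reduced if and only if $\bv$ and $\bv'$ are
split.
\end{theorem}

The codimension formula is that of \cite{LV}. The theorem decides which of the loci
of \cite{LV} give components of the Brill--Noether schemes of a general plane curve
(Corollary \ref{curve}). We do not determine all the inclusions between closures of
the $X_h$.

\subsection{Torsion-free sheaves}

Both problems are solved by cutting the minimal resolution of $\F$ into two pieces of
positive rank. This leads to the stack $\T(v)$ of all torsion-free sheaves of class $v$.

\begin{theorem}\label{tf}
The irreducible components of $\T(v)$ are the closures of the loci of sheaves of
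admissible type $\bv$, with $\sum v_i=v$. The component of $\bv$ has dimension
$-\chi(v,v)+\eps(\bv)$, and is generically reduced if and only if $\bv$ is split. In
that case its general sheaf is the direct sum of its Harder--Narasimhan factors
$\E_i$, and $\Ext^1(\E_i,\E_j)=0$ for $i\ne j$.
\end{theorem}

In rank two the classification, nonreduced components included, is due to Str\o mme
\cite{St} and Walter \cite{W}. Like Walter, we use the filtered deformation theory of
\cite{DLP}. His comparison of dimensions is replaced here by a quadratic obstruction
(Proposition \ref{quad}), which is also the main tool for Theorem \ref{main2}. The
numerical evaluation of (A2) rests on the work of Coskun, Huizenga and Kopper
\cite{CHK}.

Section 2 collects preliminaries. Sections 3, 4 and 5 prove Theorems \ref{tf},
\ref{main1} and \ref{main2} respectively.

\section{Preliminaries}

\subsection{Duality and regularity}\label{reg}

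For $\F$ pure of dimension one let $\F^D=\mathcal Ext^1(\F,\O(-3))$. This operation
commutes with base change and identifies $\M(d,\chi)$ with $\M(d,-\chi)$, and
$\H^i(\F^D(t))$ is dual to $\H^{1-i}(\F(-t))$ (see \cite{MD}). The ordinary dual is
written ${}^*$.

A sheaf $V$ is $p$-regular if $\H^1(V(p-1))=\H^2(V(p-2))=0$, and \emph{regular} means
$0$-regular. Suppose that $V$ is $p$-regular, that $W$ is $q$-regular, and that at each
point one of them is locally free. Then $V\ot W$ is $(p+q)$-regular, as one sees by
tensoring the linear resolution of $V(p)$ with $W$.

\subsection{Resolutions}\label{res}

A sheaf $\G$ which is torsion-free or pure of dimension one has a finitely generated
module of twisted sections, of depth at least two. Hence it has a minimal resolution
\[
0\lra A\stackrel{\f}{\lra}B\lra\G\lra0
\]
by sums of line bundles. Let $A_{\le j}$ be the sum of the summands $\O(-i)$ of $A$ with
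$i\le j$, and define $A_{\ge j}$, $A_{>j}$, $B_{\le j}$, etc.\ likewise. If $h$ is the
Hilbert function of $\G$, its second difference is
$n_j=\rk B_{\le j}-\rk A_{\le j}\ge0$. So the bundles $A_h,B_h$ obtained by cancelling
the common summands of $A$ and $B$ depend only on $h$.

\begin{lemma}\label{resol}
\begin{itemize}
\item[(i)] $\G$ is a limit of cokernels of injective morphisms $A_h\to B_h$. In
particular $X_h$ is irreducible when nonempty.
\item[(ii)] A first-order deformation of $\G$ comes from one of $\f$ if and only if all
sections of all twists of $\G$ lift to it.
\item[(iii)] Suppose $B_{\le j}\ne0$. If $\G$ is torsion-free, or if $\G$ is semistable
of dimension one and $A_{>j}\ne0$, then $n_j>0$.
\item[(iv)] Let $A',B'$ be sums of line bundles such that
$\rk B'_{\le j}>\rk A'_{\le j}$ whenever $A'_{\le j}\ne0$. Then a general morphism
$A'\to B'$ is injective with torsion-free cokernel.
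\end{itemize}
\end{lemma}

\begin{proof}
These facts are standard; for (iii) compare \cite{CC}.

(i) A general morphism $A\to B$ is invertible on the common summands, which can then
be cancelled.

(ii) If all sections lift, the module of twisted sections deforms flatly, so its
resolution lifts. The converse is clear.

(iii) If $n_j=0$, then $\G_1=\Coker(A_{\le j}\to B_{\le j})$ is a torsion sheaf with a
nonzero map to $\G$. This settles the first case. In the second case $\G_1$ is a
subsheaf, with nonzero quotient $\G_2=\Coker(A_{>j}\to B_{>j})$. From
$\H^1(\G_1(j-2))=0=\H^0(\G_2(j))$ we get $\chi(\G_1(j))>0\ge\chi(\G_2(j))$, contrary to
semistability.

(iv) Write $A'=\bigoplus\O(-a_i)$ and $B'=\bigoplus\O(-b_i)$ with nondecreasing $a_i$
and $b_i$. Then $b_{i+1}\le a_i$. The matrix with entries $x^{a_i-b_i}$ on the diagonal
and $y^{a_i-b_{i+1}}$ just below it has maximal rank outside one point. So a general
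matrix has maximal rank outside a finite set.
\end{proof}

By (iii), the support of $(n_j)$ is an interval for every sheaf in $\M(d,\chi)$. We
will use the converse, \cite[Theorem 1.1]{LV}: \emph{if integers $n_j\ge0$ have sum $d$
and their support is an interval, then on a general smooth plane curve $C$ of degree
$d$ the line bundles with these $n_j$ form a nonempty subset of $\Pic(C)$ of pure
codimension $\sum_{j\ge i+2}n_in_j$.} (In \cite{LV} the condition is written as the
splitting type $\bigoplus n_j\O(-j)$ of the direct image on $\P^1$.)

\subsection{General semistable sheaves}

A torsion-free sheaf $V$ is \emph{prioritary} if $\Hom(V,V(-2))=0$. By Hirschowitz and
Laszlo \cite{HL}, the prioritary sheaves of a given class form a smooth irreducible
stack, when they exist. The semistable sheaves form an open substack of it.

Let $v$ be a semistable class and $k=\lfloor\mu(v)\rfloor$. Since $\Delta(v)\ge0$, it is
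the class of a prioritary sheaf
\begin{equation}\label{degen}
V_0=\bigoplus_s\I_{Y_s}(k_s),\qquad k_s\in\{k,k+1\}.
\end{equation}
Here the $Y_s$ are general finite sets. Their total cardinality is fixed by $v$, but
can be distributed at will. The general semistable sheaf of class $v$ specializes to
$V_0$.

\begin{lemma}\label{gen}
Let $V$ be a general semistable sheaf of class $v$.
\begin{itemize}
\item[(i)] If $\rk V\ge2$, then $V$ is locally free.
\item[(ii)] If $\mu(V)\ge-2$, then $\H^2(V)=0$, and $\H^0(V)=0$ or $\H^1(V)=0$.
\item[(iii)] The restriction of $V$ to a general cubic $D$ is semistable.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) go back to \cite{HL,GH}.

(i) We have $\H^2(\mathcal Hom(V_0,V_0))=0$, so all local first-order deformations of
$V_0$ globalize. They are unobstructed, and locally $\I_p\oplus\O$ deforms to a free
module.

(ii) Distribute the points in \eqref{degen} so that either $|Y_s|\le P(k_s)$ for all
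$s$, or $|Y_s|\ge P(k_s)$ for all $s$.

(iii) Taking direct sums over the Jordan--H\"older classes, we may assume that $V$ is
slope-stable. The cokernel of $\Ext^1(V,V)\to\Ext^1_D(V|_D,V|_D)$ embeds in
$\Ext^2(V,V(-3))\simeq\C$. So the restrictions form a complete family of bundles with
fixed determinant on an elliptic curve, and its general member is semistable.
\end{proof}

\begin{lemma}\label{three}
Let $V,W$ be general semistable sheaves with $\mu(V)+\mu(W)>0$. If
$\H^1(V\ot W(-3))=0$ or $\H^0(V\ot W(-3))\ne0$, then $\H^1(V\ot W)=0$.
\end{lemma}

\begin{proof}
In the first case restrict to $D$. There $V\ot W$ is semistable of positive degree, so
it has no $\H^1$.

In the second case specialize to sheaves $V_0,W_0$ as in \eqref{degen}, with the points
of each distributed as evenly as possible. Put
$s=\lfloor\mu(V)\rfloor+\lfloor\mu(W)\rfloor$. Then $V_0\ot W_0$ is a sum of sheaves
$\I_Y(t)$ with $s\le t\le s+2$, where the sets $Y$ are general and their cardinalities
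differ by at most $2$. By semicontinuity one of the $\I_Y(t-3)$ has a section. So
$s\ge1$, and $|Y|<P(s-1)$ for this $Y$. Hence every $Y$ has
$|Y|\le P(s-1)+1\le P(s)$, and $\H^1(V_0\ot W_0)=0$.
\end{proof}

\section{Torsion-Free Sheaves}

\subsection{Harder--Narasimhan types}

For a sheaf $\E$ of type $\bv$, let $\E_{\le i}$ be the steps of its Harder--Narasimhan
filtration, $\E_i$ the factors, and $\Q_i=\E/\E_{\le i}$. By Serre duality
$\Ext^2(\E_j,\E_i)=0$ for $j\ge i$. As in \cite{DLP,W}, this has two consequences. First,
the stack $\bS(\bv)$ of such filtered sheaves is smooth and irreducible, its general
member has general factors, and
\begin{equation}\label{dimS}
\dim\bS(\bv)=-\sum_{j\ge i}\chi(v_j,v_i)=-\chi(v,v)+\eps(\bv).
\end{equation}
Second, every small or infinitesimal deformation of a subquotient
$\E_{\le j}/\E_{\le i}$ is induced by a deformation of $\E$, because the extension
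classes extend.

The type is constant on a dense open subset of each component of $\T(v)$. We call
$\bv$ \emph{maximal} if it arises in this way. Equivalently, all small deformations of
the general sheaf of type $\bv$ have type $\bv$. By the second consequence, a sequence
of consecutive terms of a maximal type is maximal.

Let $\E$ be general of type $\bv$. If $r_i=1$, then $\E_i=\I_{Z_i}(\mu_i)$, where $Z_i$
consists of $z_i$ general points. Otherwise $\E_i$ is locally free and we put
$Z_i=\emptyset$. Put also $Z_{m+1}=\emptyset$. When (A1) holds, let
\[
U_i=\E_i\ot\I_{Z_{i+1}},\qquad V_j=\E_j^*\ot\I_{Z_{j+1}} .
\]
For $i<j$ this is a general pair of semistable sheaves of classes $\alpha_i,\beta_j$.
Thus (A2) reads
\begin{equation}\label{A2}
\H^1(U_i\ot V_j(-3))=0\qquad(i<j).
\end{equation}
The corresponding $\H^2$ always vanishes, by the inequality of slopes.

\begin{lemma}\label{local}
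Assume \textup{(A1)} and let $0\le i<m$. Then $\Q_i$ is locally free outside $Z_{i+1}$,
and near $p\in Z_{i+1}$ it is the sum of $\I_p$ and a free sheaf. The bundle $\Q_i^*$
has a filtration with factors $V_j$, $j>i$.
\end{lemma}

\begin{proof}
This is clear for $i=m-1$, and we pass from $i$ to $i-1$. The slopes give
$\H^2(\mathcal Hom(\Q_i,\E_i))=0$. So $\Ext^1(\Q_i,\E_i)$ surjects onto the sections of
$\mathcal Ext^1(\Q_i,\E_i)\simeq\O_{Z_{i+1}}$, and the general extension $\Q_{i-1}$ is
locally free along $Z_{i+1}$. Elsewhere the extension splits locally. Dualizing it
gives $0\to\Q_i^*\to\Q_{i-1}^*\to\E_i^*\to\O_{Z_{i+1}}\to0$.
\end{proof}

\begin{lemma}\label{coh}
Let $\bv$ be admissible. If $\H^0(\E_j(t))\ne0$, then $\H^1(\E_i(t))=0$ for all
$i\le j$. The Hilbert function of $\E$ is $h_\bv$, and $h^1(\E(t))=\sum h^1(\E_i(t))$
when $\mu_m+t\ge-2$. The sheaf $\E$ is regular if and only if $\bv$ is regular.
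\end{lemma}

\begin{proof}
The hypothesis gives $\mu_j+t\ge0$. Let $i<j$ and $g=\mu_i-\mu_j$. By \eqref{A2} and
Riemann--Roch,
\begin{equation}\label{disc}
\Delta(v_i)\le\Delta(\alpha_i)\le\Delta(\alpha_i)+\Delta(\beta_j)\le P(g-3).
\end{equation}
Hence $\chi(\E_i(t))/r_i\ge P(g)-P(g-3)=3g>0$, and the first assertion follows from
Lemma \ref{gen}(ii). It shows that all sections of the factors lift, so
$h^0(\E(t))=\sum h^0(\E_i(t))=h_\bv(t)$. When all the $\H^2(\E_i(t))$ vanish, $h^1$ is
then additive too. Finally a regular $\E$ is globally generated, so $\mu_m\ge0$. The
last assertion now follows by taking $t=-1$.
\end{proof}

\subsection{Necessity of the conditions}

\begin{proposition}\label{nec}
Every maximal type is admissible.
\end{proposition}

\begin{proof}
Suppose that (A1) fails. We may assume $m=2$, $r_1\ge2$ and $z_2>0$. As in Lemma
\ref{local}, the general $\E$ is locally free, and there is an exact sequence
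$0\to\O(-\mu_2)\to\E^*\to V\to0$ with $V\subset\E_1^*$ of colength $z_2$. By Lemma
\ref{gen}(i), $V$ deforms to a semistable bundle, and this deformation lifts to $\E^*$.
Dualizing, we deform $\E$ to a sheaf whose second factor is $\O(\mu_2)$. This
contradicts maximality.

So (A1) holds. Suppose that \eqref{A2} fails for $(i,j)$, with $j-i$ minimal. Passing
to consecutive terms, we may assume that $i=1$ and that either $m=j$, or $m=j+1$ and
$z_{j+1}>0$.

\emph{Step 1. If $j>2$, then $z_2=\dots=z_j=0$.} If \eqref{A2} holds for a pair $(p,q)$
and $U_p\ot V_q$ is not locally free, then $(U_p\ot V_q)^{**}(-3)$ has a nonzero
section, so $\mu_p-\mu_q\ge3$. Suppose $z_l>0$ with $1<l\le j$. If $l<j$, apply this
remark to $(l-1,l)$ and $(l,j)$, and put $e=l$. If $l=j$, apply it to $(1,j-1)$ and
$(j-1,j)$, and put $e=j-1$. In both cases $1<e<j$, $r_e=1$, and the sheaves
$U=U_1(-\mu_e)$ and $V=V_j(\mu_e)$ have slopes at least $3$. Now \eqref{A2} for $(1,e)$
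and $(e,j)$ gives $\H^1(U(-3))=\H^1(V(-3))=0$. So $U$ and $V$ are $(-2)$-regular. Then
$U_1\ot V_j=U\ot V$ is $(-4)$-regular, and \eqref{A2} holds for $(1,j)$, a
contradiction.

\emph{Step 2. Reduction to $j=2$.} Let $j>2$. By Step 1, $\Q=\Q_{j-1}$ is locally free.
Its dual has the factor $V_j$, and also $\O(-\mu_{j+1})$ if $m=j+1$. By minimality and
Lemma \ref{three},
\[
\Ext^1(\E_q,\E_p)=0\quad(p<q<j),\qquad \H^1(\E_q\ot V_j)=0\quad(1<q<j).
\]
If $m=j+1$, the second vanishing shows that $\E_q(-\mu_j)$ is $1$-regular, so
$\H^1(\E_q(-\mu_{j+1}))=0$ as well. Hence $\Ext^1(\Q,\E_q)=0$ for $1<q<j$. Therefore
$\E=\E_2\oplus\dots\oplus\E_{j-1}\oplus\E''$, where $\E''$ is a general extension of
$\Q$ by $\E_1$. The type of $\E''$ is then maximal, and it violates \eqref{A2} for
$(1,2)$.

\emph{Step 3.} Let $j=2$, and put
$\kappa=\chi(U_1\ot V_2(-3))=\chi(v_1,v_2)-r_1z_3$.

Suppose $\kappa<0$ and $m=2$. Then \eqref{dimS} is smaller than $-\chi(v,v)$, which is a
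lower bound for the dimension of every component.

Suppose $\kappa<0$ and $m=3$. Let $L=\O(\mu_3)$ and let $q:\E\to L$ be the natural map;
it spans $\Hom(\E,L)$. Infinitesimal automorphisms, deformations and obstructions of
the pair $(\E,q)$ are given by $\Ext^n(\E,[\E\to L])$ for $n=0,1,2$, with $\E$ in degree
$0$ (see \cite[\S4]{HuL}). The group with $n=3$ vanishes, because
$\Hom(L,\E(-3))\to\Hom(\E,\E(-3))$ is injective. So the stack of pairs has dimension at
least $-\chi(v,v)+\chi(\E,L)$ at $(\E,q)$. Using $\chi(\E_3,L)=1-z_3$, we obtain
\begin{align*}
\dim_\E\T(v)&\ge-\chi(v,v)+\chi(\E,L)-1\\
&=-\chi(v,v)+\chi(v_1+v_2,v_3)+r_1z_3=\dim\bS(\bv)-\kappa .
\end{align*}
Again $\bv$ is not maximal.

Suppose $\kappa\ge0$. Then $U_1\ot V_2(-3)$ has nonzero $\H^0$ and $\H^1$, so it is not
of rank one. By (A1), $z_2=0$, and $\Q_1$ is locally free. Lemma \ref{three} gives
$\H^1(\E_1\ot V_2)=0$, and then $\Ext^1(\Q_1,\E_1)=0$ as in Step 2. So
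$\E=\E_1\oplus\Q_1$. On the other hand $\H^1(\E_1\ot\Q_1^*(-3))$ surjects onto
$\H^1(\E_1\ot V_2(-3))\ne0$, so there is a nonsplit extension
$0\to\Q_1\to\widetilde\E\to\E_1\to0$. It specializes to $\E$. Since the identity of
$\E_1$ does not lift,
\[
\dim\Hom(\widetilde\E,\widetilde\E)\le
\dim\Hom(\E_1,\widetilde\E)+\dim\Hom(\Q_1,\widetilde\E)<\dim\Hom(\E,\E).
\]
This is impossible for $\E$ general in a component. (The last argument is the usual
one for generic decompositions of modules; see \cite{CS}.)
\end{proof}

\subsection{A quadratic obstruction}

Recall that $\eta\in\Ext^1(\G,\G)$ extends to a second-order deformation only if its
Yoneda square $\eta^2$ vanishes.

\begin{proposition}\label{quad}
Let $0=\G_0\subset\dots\subset\G_s\subset\G$ be sheaves with torsion-free quotients
$\Q_i=\G/\G_i$, and put $\E_i=\G_i/\G_{i-1}$. Assume that for $1\le i\le s$ there is a
reduced finite set $Z_{i+1}$ such that:
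\begin{itemize}
\item[(a)] $\Q_i^{**}/\Q_i\simeq\O_{Z_{i+1}}$, and near $Z_{i+1}$ the sheaf $\Q_{i-1}$
is locally free and $\E_i$ is invertible;
\item[(b)] $\H^1(\E_j\ot\I_{Z_{j+1}}\ot\Q_i^*(-3))=0$ for $1\le j\le i$.
\end{itemize}
If $\eta\in\Ext^1(\G,\G)$ satisfies $\eta^2=0$, then the filtration extends, with flat
quotients, to the first-order deformation defined by $\eta$. If all the $Z_{i+1}$ are
empty, this holds for every $\eta$.
\end{proposition}

\begin{proof}
By Serre duality, (b) gives
\begin{equation}\label{van}
\Ext^1(\E_j\ot\I_{Z_{j+1}},\Q_i^{**})=0,\qquad\Ext^1(\E_j,\Q_i^{**})=0\qquad(j\le i).
\end{equation}
We first treat $\G_1=\E_1$. Write $\Q=\Q_1$ and $Z=Z_2$. Let $\iota:\E_1\to\G$,
$\pi:\G\to\Q$ and $q:\G\to\Q^{**}$ be the natural maps. The obstruction to extending
$\E_1$ is $\pi\eta\iota\in\Ext^1(\E_1,\Q)$. If $Z$ is empty this group is zero. In
general we prove that
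\begin{equation}\label{impl}
q\,\eta^2\iota=0\quad\Longrightarrow\quad\pi\eta\iota=0 .
\end{equation}

Let $0\to\Q\to\mathcal H\to\G\to0$ and $0\to\Q^{**}\to\overline{\mathcal H}\to\G\to0$
represent $\pi\eta$ and $q\eta$. Then $\mathcal H\subset\overline{\mathcal H}$, with
quotient $\O_Z$. By \eqref{van}, $\iota$ lifts to
$\tilde\iota:\E_1\to\overline{\mathcal H}$. Let $\lambda:\E_1\to\O_Z$ be the induced map.
Let $\psi\in\Ext^1(\Q,\Q^{**})$ be the class of $\Coker\tilde\iota$, and let
$\partial\in\Ext^1(\O_Z,\Q)$ be the class of $\Q^{**}$. By construction
$q\eta=\psi\pi$ and $\pi\eta\iota=\pm\partial\lambda$. Hence
\[
0=q\,\eta^2\iota=\pm\,\psi\,\partial\,\lambda\quad\text{in }\Ext^2(\E_1,\Q^{**}).
\]
The map $\lambda$ factors through $\bar\lambda:\E_1\ot\O_Z\to\O_Z$. By \eqref{van}, the
map $\Ext^2(\E_1\ot\O_Z,\Q^{**})\to\Ext^2(\E_1,\Q^{**})$ is injective. So
$\psi\partial\bar\lambda=0$.

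Suppose that $\bar\lambda$ is nonzero at some $p\in Z$. As $\E_1$ has rank one,
$\bar\lambda$ is an isomorphism at $p$, so the component of $\psi\partial$ at $p$ is
zero. But $\partial$ induces an isomorphism
$\mathcal Ext^1(\Q,\Q^{**})\simeq\mathcal Ext^2(\O_Z,\Q^{**})$. Hence $\psi$ splits near
$p$. Since $\Q$ is not locally free at $p$, its fiber there has dimension
$\rk\Q+1=\rk\G$. So the fiber of $\Coker\tilde\iota$ at $p$ has dimension
$\rk\Q+\rk\G=\rk\overline{\mathcal H}$. As $\overline{\mathcal H}$ is locally free at
$p$, the map $\tilde\iota$ vanishes on the fiber at $p$. Then so does $\lambda$, a
contradiction. Thus $\lambda=0$, which proves \eqref{impl}.

Now suppose that $\G_1,\dots,\G_{i-1}$ have been extended. The quotient is a
deformation of $\Q_{i-1}$, with class $\bar\eta$. The composite
\[
\G_i\lra\G\stackrel{\eta^2}{\lra}\G[2]\lra\Q_i^{**}[2]
\]
is zero. It is the pull-back of the analogous composite for $\bar\eta$, which lies in
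$\Ext^2(\E_i,\Q_i^{**})$. The pull-back is injective, because
$\Ext^1(\G_{i-1},\Q_i^{**})=0$ by \eqref{van}. So \eqref{impl} applies to
$\E_i\subset\Q_{i-1}$ and $\bar\eta$, and $\G_i$ extends. When $Z_{i+1}$ is empty, no
condition on $\eta$ is needed at this step.
\end{proof}

\subsection{The components}

\begin{proof}[Proof of Theorem \ref{tf}]
By Proposition \ref{nec}, every component comes from an admissible type. Conversely,
let $\E$ be general of admissible type $\bv$. By Lemma \ref{local} and \eqref{A2}, its
Harder--Narasimhan filtration satisfies the hypotheses of Proposition \ref{quad}. A
vector $\eta$ in the tangent cone of the versal deformation space of $\E$ satisfies
$\eta^2=0$, so it is tangent to $\bS(\bv)$. All automorphisms of $\E$ preserve the
filtration. Hence $\dim_\E\T(v)\le\dim\bS(\bv)$, and $\bv$ is maximal. The dimension is
given by \eqref{dimS}.

If $\bv$ is split, every $\eta$ is tangent to $\bS(\bv)$, so $\T(v)$ is smooth at $\E$.
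For $i<j$ we have $\Ext^1(\E_i,\E_j)=0$ by \eqref{A2} and Serre duality, and
$\Ext^1(\E_j,\E_i)=0$ by Lemma \ref{three}. In particular $\E=\bigoplus\E_i$.

Suppose that $z_i>0$ for some $i\ge2$, and put $\G=\E_{\le i}/\E_{\le i-2}$. The group
$\Ext^1(\E_{i-1},\E_i)$ contains $\Hom(\E_{i-1},\O_{Z_i})\ne0$. The map
$\Ext^1(\G,\G)\to\Ext^1(\E_{i-1},\E_i)$ is surjective, because $\Ext^2(\E_q,\E_p)=0$ for
$q\ge p$. So $\G$ has a first-order deformation to which $\E_{i-1}$ does not extend.
Lift it to $\E$. Extensions of the $\E_{\le l}$ are unique when they exist, since
$\Hom(\E_{\le l},\Q_l)=0$. Hence the lifted deformation is not tangent to $\bS(\bv)$,
and the component is generically nonreduced.
\end{proof}

\subsection{The numbers $h^1(v,w)$}\label{compute}

We quote the main results of \cite[\S1]{CHK}, for classes $v,w$ of Gieseker-stable
bundles with $\mu(v)+\mu(w)>-3$. If one of the classes is exceptional, the general
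tensor product has at most one nonzero cohomology group. Otherwise, let $E$ be the
exceptional bundle of smallest slope such that $\chi(v\ot E')>0$ for all exceptional
$E'$ of larger slope, and put $\bar v=v-\chi(v\ot E)[E^*]$. If $w$ is sufficiently
divisible, then
\[
h^1(v,w)=\begin{cases}
-\chi(\bar v\ot w)&\text{if }\chi(v\ot E),\ \chi(w\ot E^*),\ \rk\bar v,\
-\chi(\bar v\ot w)\text{ are all positive},\\
\max\{0,-\chi(v\ot w)\}&\text{otherwise.}\end{cases}
\]
To apply this to (A2) we need the following consequence of Theorem \ref{tf}. The
dimension count is in the spirit of \cite{Sc}.

\begin{lemma}\label{homog}
For semistable classes with $\mu(v)+\mu(w)>-3$ and positive integers $l,n$, we have
$h^1(lv,nw)=ln\,h^1(v,w)$.
\end{lemma}

\begin{proof}
Direct sums give the inequality $\le$. So it suffices to show that
$h^1(nv,nw)\ge n^2e$, where $e=h^1(v,w)$. This is clear if $\H^0$ or $\H^1$ of the
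general $V\ot W$ vanishes. Otherwise $V$ and $W$ are not both of rank one, and we may
assume that $W$ is locally free. Put $\E_1=V(3)$ and $\E_2=W^*$. Then
$\dim\Ext^1(\E_1,\E_2)=e$, and $\Ext^1(\E_2,\E_1)=0$ by Lemma \ref{three}.

Let $\mathbf N_n$ be the stack of pairs $(\G_1,\G_2)$ of semistable sheaves of classes
$n[\E_1]$, $n[\E_2]$. Let $\mathbf Y_n$ be the stack of extensions
$0\to\G_2\to\G\to\G_1\to0$ of such pairs. The fibers of $\mathbf Y_n\to\mathbf N_n$ are
the spaces $\Ext^1(\G_1,\G_2)$. Where $\Ext^1(\G_2,\G_1)=0$, the map $\mathbf Y_n\to\T$
is smooth of relative dimension $n^2\chi(\E_2,\E_1)$, being an open part of a relative
Quot scheme.

Over a dense open substack of $\mathbf N_1$, the stack $\mathbf Y_1$ is a vector bundle
of rank $e$. Let $y$ be a general point of this bundle. Its middle term $\G$ is general
in a generically reduced component of $\T$. By Theorem \ref{tf}, $\G$ is a sum of
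semistable sheaves with no $\Ext^1$ between distinct summands. The same is then true of
$\G^{\oplus n}$, which is therefore a smooth point of $\T$. Hence
\[
\dim_{y^{\oplus n}}\mathbf Y_n=n^2\dim_y\mathbf Y_1=\dim\mathbf N_n+n^2e .
\]
The fiber through $y^{\oplus n}$ has dimension $n^2e$. So the component through this
point dominates $\mathbf N_n$, with general fiber of dimension $n^2e$.
\end{proof}

Let $\delta$ be the Dr\'ezet--Le Potier function \cite{DLP} and $v$ a semistable class.
If $\Delta(v)\ge\delta(\mu(v))$, a multiple of $v$ is the class of a stable bundle.
Otherwise $\mu(v)$ is the slope of an exceptional bundle $F$. Then $v=p[F]+v_0$, where
$p=\chi(F,v)>0$ and $v_0$ is zero or has discriminant $\delta(\mu(v))$. A general
stable bundle $V_0$ of class $Nv_0$ has $\chi(F,V_0)=\chi(V_0,F)=0$, hence no $\Ext^1$
with $F$ in either direction. So $F^{\oplus Np}\oplus V_0$ is general of class $Nv$, and
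$h^1(v,w)=p\,h^1([F],w)+h^1(v_0,w)$. Together with Lemma \ref{homog} and the formula
above, this computes $h^1(v,w)$ in all cases.

\section{The Cohomological Strata}

\subsection{The two halves of a resolution}

Let $\F$ be in $X=X(a,b,c)$, with minimal resolution $A\to B$. By minimality
$A_{\le1}$ maps into $B_{\le0}$. Put
\[
\E=\Coker(A_{\le1}\to B_{\le0}),\qquad
\E'=\Coker\big(B_{\ge1}^*(-2)\to A_{\ge2}^*(-2)\big).
\]
Both maps are injective, and the twists that occur show that both sheaves are regular.
The quotient complex $\R=[A_{\ge2}\to B_{\ge1}]$ is $\E'^\vee(-2)[1]$, and there is a
triangle
\begin{equation}\label{tri}
\E\lra\F\lra\R\lra\E[1].
\end{equation}
Let $G=\O(-1)\oplus\Omega^1(1)\oplus\O$. The tensor product of $G$ with a regular sheaf
has no higher cohomology, by the Koszul resolution of $\Omega^1(1)$. Since
$G^*(-1)\simeq G$, Serre duality shows that $\R\ot G$ has cohomology only in degree $1$.
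Thus
\[
\H^0(\F\ot G)=\H^0(\E\ot G),\qquad\H^1(\F\ot G)=\H^1(\R\ot G)\simeq\H^0(\E'\ot G)^* .
\]
As $\chi(\F\ot\Omega^1(1))=2\chi-d$, the Beilinson resolutions of $\E$ and $\E'$ show
that their classes are $u$ and $u'$. In fact $\E$ and $\R$ are the two rows of the
Beilinson tableau used in \cite[2.2]{DM}.

\begin{proposition}\label{smooth}
The assignment $\F\mapsto(\E,\E')$ defines a smooth morphism $\Phi$ from $X$ to the
stack of pairs of coherent sheaves. Its nonempty fibers are irreducible, of dimension
$\chi(u\ot u'(2))$.
\end{proposition}

\begin{proof}
Let $p:\P^2\times S\to S$ be the projection. By Beilinson's theorem, $Rp_*(-\ot G)$
identifies the derived category of $\P^2\times S$ with that of modules over
$\O_S\ot\operatorname{End}(G)$. For a family in $X$, the resulting complex has
cohomology in degrees $0$ and $1$, locally free over $S$. So its truncation triangle
commutes with base change, and on each fiber it is \eqref{tri}. This gives flat
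families $\E$ and $\E'$, and defines $\Phi$.

The points of the fiber over $(\E,\E')$ are the cones of the morphisms
$\E'^\vee(-2)\to\E$, subject to the open condition that the cone be a semistable sheaf.
So the fiber is irreducible. By the resolution of $\E'$ and the regularity of $\E$, the
complex $R\Hom(\E'^\vee(-2),\E)=R\Gamma(\E\ot^L\E'(2))$ has no cohomology in positive
degrees. Hence such a morphism lifts along any infinitesimal extension of a family of
pairs $(\E,\E')$. The cone of the lift is a family in $X$ extending the given one. So
$\Phi$ is smooth, and its relative dimension is the Euler characteristic of this
complex.
\end{proof}

\subsection{The components}

\begin{proof}[Proof of Theorem \ref{main1}]
If $X$ is nonempty, then $r=\rk\E\ge0$. If $r=0$, then \eqref{tri} is an exact sequence
of one-dimensional sheaves with $\chi(\E(-1))\ge0\ge\chi(\R)$. Semistability forces
$\E=0$ or $\R=0$, which gives the last assertion.

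Let $r>0$. By Proposition \ref{smooth}, the components of $X$ correspond to those of
the open image of $\Phi$, and generic reducedness is preserved. For $\F$ in $X$ we have
$A_{\ge2}\ne0$. So, by Lemma \ref{resol}(iii) and (iv), a general morphism
$A_{\le1}\to B_{\le0}$ has torsion-free cokernel. Thus $\E$ is a limit of torsion-free
sheaves. So is $\E'$, which is attached to $\F^D(1)$ as $\E$ is to $\F$. Hence each
component of the image is open in the product of a component of $\T(u)$ and a
component of $\T(u')$. By Theorem \ref{tf} and Lemma \ref{coh}, their types are
admissible and regular.

Conversely, let $\E,\E'$ be general sheaves of regular admissible types with sums
$u,u'$. Their singular sets are disjoint, and $\E\ot\E'(2)$ is globally generated. Let
$\sigma$ be a general section, and let $\F$ be the cone of
$\sigma:\E'^\vee(-2)\to\E$. Where both sheaves are locally free, $\det\sigma$ defines a
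smooth curve by Bertini's theorem, because corank two occurs in codimension four. At a
singular point $p$, one of the sheaves is locally $\I_p\oplus\O^{r-1}$ by Lemma
\ref{local}, and the other is free. There $\sigma$ is, up to transposition, a matrix
with first row in $\I_p$. Global generation shows that its determinant has a nonzero
linear term. Thus $\F$ is locally given by a square matrix whose determinant defines a
smooth plane curve. So it is a line bundle on this curve, and is stable. The triangle
\eqref{tri} shows that it has the invariants $d,\chi,a,b,c$. Hence $(\E,\E')$ lies in
the image of $\Phi$. This proves the bijection, (ii) and (iii).

The dimension of the component is
$-\chi(u,u)-\chi(u',u')+\eps(\bv)+\eps(\bv')+\chi(u\ot u'(2))$. By \eqref{tri} and Serre
duality,
\[
d^2=-\chi(\F,\F)=-\chi(u,u)-\chi(u',u')+\chi(u\ot u'(2))+\chi(u\ot u'(-1)).
\]
Subtracting gives (i).
\end{proof}

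\subsection{Small multiplicities}\label{small}

A type with two terms of rank one is admissible if and only if
$z_1+z_2\le P(\mu_1-\mu_2-3)$. This gives the examples in the introduction.

\begin{corollary}
For $d\le7$ every nonempty stratum $X(a,b,c)$ is irreducible.
\end{corollary}

\begin{proof}
This is clear for $r\le1$. We have $d=c_1(u)+c_1(u')+2r$, and regular types have
nonnegative slopes. So either $r=3$ and both $c_1$ are at most $1$, or $r=2$ and both
are at most $3$. The sheaves of a type with $\mu_1-\mu_m<2$ are prioritary, so each
class has at most one admissible type of this kind. The remaining regular admissible
types are $(\O(2),\O)$, $(\O(3),\O)$ and $(\I_p(3),\O)$. Their Chern classes $(2,0)$,
$(3,0)$, $(3,1)$ are distinct, and violate the inequality $4c_2\ge c_1^2-1$ satisfied by
the types of rank two with $\mu_1-\mu_m<2$.
\end{proof}

\section{The Brill--Noether Loci}

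Fix $k>\max\{0,\chi\}$ and put $l=k-\chi>0$. The locus $W_k$ is a finite union of
irreducible sets $X_h$. Let $\F$ be the cokernel of a general morphism $\f:A\to B$,
where $A=A_h$, $B=B_h$ and $X_h\subset W_k$ is nonempty. By \ref{res}, $\F$ is a line
bundle on a smooth curve.

\subsection{Truncation in degree two}

Now only $h^0(\F)$ is fixed, and we cut the resolution at a different place. Put
$\E=\Coker(A_{\le2}\to B_{\le2})$. Since $k,l>0$, we have $B_{\le0}\ne0$ and
$A_{\ge3}\ne0$. So $\E$ is nonzero and torsion-free, by Lemma \ref{resol}(iii) and (iv).
It has no higher cohomology in twists $t\ge0$. The exact sequence
\begin{equation}\label{pres}
0\lra A_{\ge3}\lra B_{\ge3}\oplus\E\lra\F\lra0
\end{equation}
shows that $\H^0(\E(t))=\H^0(\F(t))$ for $t\le2$.

Since $\Ext^1(A_{\ge3},\E)=0$, the first map of \eqref{pres} extends along any small or
infinitesimal deformation $\E_S$ of $\E$. Its cokernel is a deformation $\F_S$ of $\F$
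with
\begin{equation}\label{same}
\H^0(\F_S(t))=\H^0(\E_S(t))\qquad(t\le2),
\end{equation}
also after any base change. As $\H^1(\E)=\H^2(\E)=0$, this family lies in $W_k$.

In the other direction, $\E$ need not follow a deformation of $\F$ inside $W_k$. We use
instead the universal extension of $\F$ by $\O(-3)$, as in the Lazarsfeld--Mukai
construction.

\begin{proposition}\label{lift}
Suppose that $\E$ is general of a nonspecial admissible type $\bv$. Let
$\eta\in\Ext^1(\F,\F)$ be tangent to $W_k$. Assume that $\bv$ is split, or that $\eta$
extends to second order inside $W_k$. Then, for $t<0$, all sections of $\F(t)$ lift to
the deformation $\eta$.
\end{proposition}

\begin{proof}
Lift a basis of $\Ext^1(\F,\O(-3))$ to a morphism $A\to l\,\O(-3)$; it vanishes on
$A_{\le2}$. The sheaf $\G=\Coker(A\to B\oplus l\,\O(-3))$ is the universal extension
\[
0\lra l\,\O(-3)\lra\G\lra\F\lra0 .
\]
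For a family in $W_k$ over an Artinian base, the module $\Ext^1(\F_S,\O(-3))$ is free
and commutes with base change. So $\G$ deforms with $\F$. In particular $\eta$ induces a
class $\eta_\G\in\Ext^1(\G,\G)$, and $\eta_\G^2=0$ if $\eta$ extends to second order
inside $W_k$.

By construction, $B_{\ge3}^*(-3)\oplus l\,\O\to A_{\ge3}^*(-3)$ is surjective on global
sections. Its source and target are sums of line bundles of nonnegative degree. So it
is surjective, and its kernel $K$ is a bundle with $\H^1(K)=\H^2(K(-1))=0$. Thus $K$ is
$1$-regular. The snake lemma gives
\[
0\lra\E\lra\G\lra N\lra0,\qquad N^*(-3)=K .
\]

We may assume $\H^0(\F(-1))\ne0$. Let $s$ be the largest index with
$\H^0(\E_s(-1))\ne0$. We claim that $U_j$ is regular for $j\le s$. Its slope is at least
$1$, so only $\H^1(U_j(-1))$ is in question. If $z_{j+1}=0$, it vanishes by Lemma
\ref{coh}. If $z_{j+1}>0$, then $\mu_{j+1}\ge0$ because $\bv$ is nonspecial. In this case
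\eqref{disc} gives $\Delta(\alpha_j)\le P(\mu_j-\mu_{j+1}-3)\le P(\mu_j-1)$, and Lemma
\ref{gen}(ii) applies. This proves the claim. By \ref{reg} it follows that
$\H^1(U_j\ot K)=0$ for $j\le s$.

Consider the filtration $\E_{\le1}\subset\dots\subset\E_{\le s}\subset\G$. Since $N$ is
locally free, Lemma \ref{local} gives hypothesis (a) of Proposition \ref{quad}. The
bundle $(\G/\E_{\le i})^*(-3)$ has a filtration with factors $K$ and $V_q(-3)$, $q>i$.
So (b) follows from the vanishing just proved and \eqref{A2}. Therefore
$\E_{\le1},\dots,\E_{\le s}$ extend to the deformation $\eta_\G$.

Let $t<0$ with $\H^0(\F(t))\ne0$, and let $i\le s$ be the largest index with
$\H^0(\E_i(t))\ne0$. Then $\H^0(\F(t))=\H^0(\E_{\le i}(t))$, and
$\H^1(\E_{\le i}(t))=0$ by Lemma \ref{coh}. So these sections lift to the deformation of
$\E_{\le i}(t)$, and hence to that of $\F(t)$.
\end{proof}

\subsection{The components}

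\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $X_h$ is dense in a component of $W_k$. By \eqref{same}, every small
deformation of $\E$ has the same Hilbert function as $\E$. By Lemma \ref{resol}(i), $\E$
is then general in a component of $\T([\E])$. So its type $\bv$ is admissible. As $\E$ is
a quotient of $B_{\le2}$, we have $\mu_m\ge-2$. As $\H^1(\E)=0$, Lemma \ref{coh} shows
that $\bv$ is nonspecial, and that $h(t)=h_\bv(t)$ for $t\le2$. The same argument for
$\F^D$ gives a type $\bv'$ with $h^1(\F(t))=h_{\bv'}(-t)$ for $t\ge-2$. The pair
$(\bv,\bv')$ satisfies the stated conditions and determines $h$.

Conversely, take such a pair and define $h$ as in the statement. For $j\le2$, $n_j$ is
the second difference of $h_\bv$ at $j$. For $j\ge0$, it is that of $h_{\bv'}$ at $2-j$.
We have $h_\bv(0)=k>0$ and $h_{\bv'}(0)=l>0$. So Lemma \ref{resol}(iii), applied to
general sheaves of types $\bv$ and $\bv'$, shows that the $n_j$ are nonnegative and
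supported on an interval containing $0,1,2$. Their sum is $d$. By the result of
\cite{LV} quoted in \ref{res}, $X_h$ is nonempty of the stated codimension.

Let $\F$ be general in $X_h$, with truncation $\E$. Neither $\E$ nor the general sheaf of
type $\bv$ has higher cohomology in twists $t\ge0$. Their Hilbert functions agree for
$t\le2$, hence everywhere. By Lemma \ref{resol}(i), the closure of the irreducible
family of the sheaves $\E$ contains the component of $\bv$. So $\E$ is general of type
$\bv$. Likewise the truncation of $\F^D$ is general of type $\bv'$. In particular $h$
determines the pair.

Let $\eta$ be in the tangent cone of $W_k$ at $\F$. It extends to second order inside
$W_k$. The map $\H^0(\F(t))\to\H^1(\F(t))$ given by $\eta$ is zero for $t=0$, and for
$t<0$ by Proposition \ref{lift}. For $t>0$ it is, up to sign, the transpose of the
corresponding map for $\F^D(-t)$, so it is zero too. By Lemma \ref{resol}(ii), $\eta$
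comes from a deformation of $\f$. Thus $\eta$ is tangent to the reduced locus $X_h$,
which is smooth at its general point $\F$. Hence $\dim_\F W_k=\dim X_h$, and $X_h$ is
dense in a component.

If both types are split, the same argument applies to every tangent vector, so $W_k$ is
smooth at $\F$. Suppose that one of them is not split; by duality we may take it to be
$\bv$. By Theorem \ref{tf}, $\T([\E])$ is not smooth at $\E$. So some first-order
deformation of $\E$ does not come from its matrix. By Lemma \ref{resol}(ii), some section
of some $\E(t)$ does not lift to it, and necessarily $t<0$. By \eqref{same} we obtain a
tangent vector to $W_k$ which is not tangent to $X_h$. So the component is generically
nonreduced.
\end{proof}

\subsection{General plane curves}

\begin{corollary}\label{curve}
Let $C$ be a general smooth plane curve of degree $d$ and genus $g$, and let
$k>\max\{0,\chi\}$. The irreducible components of $W^{k-1}_{\chi+g-1}(C)$ are the
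closures of the irreducible components of the sets $X_h\cap\Pic(C)$, where $h$ runs
through the functions of Theorem \ref{main2}. Such a component is generically reduced if
and only if both types are split.
\end{corollary}

\begin{proof}
No component of $W^{k-1}_{\chi+g-1}(C)$ lies in $W^k_{\chi+g-1}(C)$, by
\cite[IV.3.5]{ACGH}. The difference of these two schemes is the fiber of $W_k$ over $C$.
By \ref{res}, every component of $W_k$ dominates $|\O(d)|$. In characteristic zero,
passing to the general fiber preserves density, generic reducedness and generic
nonreducedness. So the assertion follows from Theorem \ref{main2}.
\end{proof}

For example, take $d=9$, $\chi=-8$, $k=2$, $\bv=(\I_Z(3))$ with $|Z|=8$, and
$\bv'=(\O(3),\I_p)$. We find that the pencils cut out on $C$ by the cubics through eight
of its points fill a generically nonreduced component of $W^1_{19}(C)$.

\end{document}
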